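# $m$-exceptional sequences over arbitrary algebras and the asphericity of picture spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Igusa gave a bijection between ordered partial $m$-clusters and $m$-exceptional sequences over a hereditary algebra. For $m=1$, Buan and Marsh gave such a bijection over any finite-dimensional algebra. We prove a common generalization, valid for every finite-dimensional algebra and every $m$. It yields a formula for the number of $(m+1)$-term silting complexes, and an $m$-cluster morphism category. We show that the classifying space of this category is aspherical whenever that number is finite. In particular, the picture space of every $\tau$-tilting finite algebra is a $K(\pi,1)$.

## 1. Introduction

Throughout, $A$ is a finite-dimensional algebra over a field, with $n$ simple modules, and $m\ge 0$. Objects are considered up to isomorphism.

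### Previous results

For hereditary $A$, Igusa [Ig2, Theorem 2.1.1] constructed a bijection between ordered $k$-tuples of compatible objects in the $m$-cluster category and $m$-exceptional sequences of length $k$. It is compatible with deleting the first term. The case $m=1$ is due to Igusa and Todorov [IT]. Chen and Igusa [CI] determined the restriction of the bijection to positive $m$-clusters.

For $m=1$, Buan and Marsh [BM1] removed the hereditary hypothesis by introducing signed $\tau$-exceptional sequences. Børve [Bø1] described the underlying reduction through the silting reduction of Iyama and Yang [IY]. Nonis [No] treated $0$-Auslander extriangulated categories. These results concern two-term complexes. There is also a theory of $(m+1)$-term silting complexes over arbitrary algebras [Zh, GZ], but I know of no version of Igusa's theorem in it.

For $m=1$ the bijection underlies the $\tau$-cluster morphism category [IT, BM2, BH], whose classifying space is the *picture space*. This space is a $K(\pi,1)$ for hereditary algebras of finite type [IT] and for Nakayama algebras [HI1]. More generally, it is one when "pairwise compatibility of last factors" holds; see [Bø2, Tr]. That condition fails for some $\tau$-tilting finite algebras [HI2], including the preprojective algebras of Dynkin type and rank at least four [BaH]. The general question is recorded as open in [Bø2, §1.1].

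### New results

We work in the unbounded derived category $D(A)$. Put
$$d(X,Y)=\sup\{s:\operatorname{Hom}(X,Y[s])\ne0\},\qquad X^\perp=\{Y:\operatorname{Hom}(X,Y[s])=0\text{ for all }s\}.$$
An object $X$ is *presilting* if $d(X,X)\le0$. A perfect complex is *$(m+1)$-term* if its minimal projective representative lies in degrees $-m,\dots,0$. Equivalently, $d(A,X)\le0$ and $d(X,A)\le m$.

An *ordered presilting complex* is a tuple $(T_1,\dots,T_k)$ of distinct indecomposable perfect complexes whose sum is presilting. For hereditary $A$, the $(m+1)$-term ones are exactly the compatible tuples of [Ig2].

**Definition.** For a sequence $(E_1,\dots,E_k)$ in $D(A)$, put $\mathcal W_j=(E_{j+1}\oplus\dots\oplus E_k)^\perp$. The sequence is *semi-exceptional* if each $E_j$ is an indecomposable presilting object that is compact in $\mathcal W_j$. It is *complete* if $\mathcal W_0=0$.

We will see that the inclusion of $\mathcal W_j$ has a left adjoint $L_j$. The *level*, *relative projective dimension* and *width* of $E_j$ are
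$$\ell_j=-d(A,E_j),\qquad p_j=d(E_j,L_jA),\qquad w_j=p_j-\ell_j.$$
A semi-exceptional sequence is *$m$-exceptional* if $\ell_j\ge0$ and $p_j\le m$ for all $j$.

**Theorem A.** *For every $A$, $m$ and $k$, there is a bijection from ordered $(m+1)$-term presilting complexes $(T_1,\dots,T_k)$ to $m$-exceptional sequences $(E_1,\dots,E_k)$. Here $E_j$ is the reflection of $T_j$ into $(T_{j+1}\oplus\dots\oplus T_k)^\perp$. The bijection commutes with deleting the first term, and silting complexes correspond to complete sequences. Moreover:*

1. *Each $H^s(E_j)$ is finite-dimensional, and the sequence is determined by the bounded complexes $\sigma^{\ge -m}E_j$ (canonical truncations).*
2. *For $m=1$, the sequences correspond term by term to the signed $\tau$-exceptional sequences of Buan and Marsh.*
3. *For hereditary $A$, the sequences and the bijection are Igusa's.*

Theorem 2.4 is more general still. It covers dg algebras and arbitrary intervals of the silting order.

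The earlier inductions pass from an algebra to a smaller algebra, and this fails for $m\ge2$. For example, let $A$ be given by $1\to2\to3$ with zero composite. The simple module $S_1$ is a three-term presilting complex. The category $S_1^\perp$ contains the complex $P_2\to P_1$ but not its cohomology $S_1$. So we must allow $L_jA$ not to be presilting. Nor can one simply put $\tau$-exceptional sequences into Igusa's definition: Proposition 3.4 shows that no notion of cluster would then make his theorem true.

Let $s_m(A)\in\mathbb N\cup\{\infty\}$ be the number of basic $(m+1)$-term silting complexes. Let $\mathcal E(A)$ be the set of complete semi-exceptional sequences with all levels zero. This set does not depend on $m$.

**Theorem B.** *For every $A$ and $m$,*
$$n!\,s_m(A)=\sum_{E\in\mathcal E(A)}\ \prod_{j=1}^n\max(m+1-w_j,\,0).$$
*The ratio $s_m(A)/(m+1)^n$ is nondecreasing and tends to the derived invariant $|\mathcal E(A)|/n!$.*

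*This limit is finite if and only if, up to shift, only finitely many indecomposables occur as summands of silting complexes. In that case, choose $r$ so that all of them are shifts of $(r+1)$-term complexes. Then $s_m(A)$ is a polynomial in $m$ of degree $n$ for $m\ge r-1$.*

For example, suppose $A$ is derived equivalent to a Dynkin algebra with Weyl group $\mathsf W$ and Coxeter number $h$. By the count of exceptional sequences in [ONSFR], $s_m(A)$ is eventually a polynomial with leading term $h^nm^n/|\mathsf W|$.

In Section 4 we assemble the bijections into a category $\mathfrak M_m(A)$. For $m=1$ it is the $\tau$-cluster morphism category.

**Theorem C.** *If $s_m(A)<\infty$, the classifying space of $\mathfrak M_m(A)$ is a deformation retract of a locally CAT(0) cube complex. Hence it is a $K(\pi,1)$. If $s_{m+1}(A)<\infty$, the cube complex is finite.*

*In particular, the picture space of every $\tau$-tilting finite algebra is a $K(\pi,1)$ for its picture group.*

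We make no claim about asphericity when $s_m(A)=\infty$.

## 2. The bijection

Call a compactly generated triangulated category $\mathcal D$, linear over a field, *admissible* if
$$\dim\operatorname{Hom}(X,Y)<\infty\quad\text{and}\quad d(X,Y)<\infty$$
for all compact $X,Y$. The subcategory $\mathcal D^c$ of compact objects is then Krull–Schmidt. Examples are $D(A)$ and the derived category of a non-positive dg algebra with finite-dimensional cohomology in each degree. Ordered presilting objects and semi-exceptional sequences are defined in $\mathcal D$ as above, with "compact" in place of "perfect".

We use two standard facts about a compact object $U$.

* [Ne] The inclusion of $U^\perp$ has a left adjoint $L_U$, whose kernel is the localizing subcategory generated by $U$. The category $U^\perp$ is compactly generated. Its compact objects are the summands of the objects $L_UX$ with $X$ compact.
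* [AJS, Theorem A.1] Let $\operatorname{Susp}U$ be the closure of $U$ under coproducts, extensions and $[1]$. Every $X$ lies in a triangle $X'\to X\to X''$ with $X'\in\operatorname{Susp}U$ and $\operatorname{Hom}(U,X''[s])=0$ for $s\le0$.

If $P$ is compact and $X'\in\operatorname{Susp}U$, then $d(P,X')\le d(P,U)$.

Fix an admissible $\mathcal D$ and a compact presilting object $U$, and write $L=L_U$. The next two lemmas are a form of the silting reduction of [IY, §3]. We include proofs because the one-sided hypotheses of the first are essential.

**Lemma 2.1.** *Let $d(U,X)\le0$, and let $P$ be compact with $d(P,U)\le0$.*

*(a) The fibre of $X\to LX$ lies in $\operatorname{Susp}U$.*

*(b) The map $\operatorname{Hom}(P,X[s])\to\operatorname{Hom}(LP,LX[s])$ is bijective for $s>0$ and surjective for $s=0$.*

*(c) If $X$ is compact, the kernel for $s=0$ consists of the maps that factor through $\operatorname{add}U$.*

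*Proof.* Take the triangle $X'\to X\to X''$ above. From $d(U,X')\le0$ and $d(U,X)\le0$ we get $d(U,X'')\le0$. Hence $X''\in U^\perp$ and $X''=LX$. This proves (a).

We have $d(P,X')\le0$ and $\operatorname{Hom}(LP,LX[s])=\operatorname{Hom}(P,LX[s])$. The long exact sequence gives (b).

For (c), complete a right $\operatorname{add}U$-approximation to a triangle $U_0\to X\to X_1$. Then $d(U,X_1[-1])\le0$. By (b) with $s=1$, the functor $L$ is injective on $\operatorname{Hom}(P,X_1)$. So a map $P\to X$ killed by $L$ factors through $U_0$. The converse holds because $LU=0$. ∎

Put $\mathcal Z_U=\{X\in\mathcal D^c: d(X,U)\le0,\ d(U,X)\le0\}$.

**Lemma 2.2.** *The functor $L$ induces an equivalence $\mathcal Z_U/[\operatorname{add}U]\to(U^\perp)^c$, and $U^\perp$ is admissible.*

*Proof.* The functor is fully faithful by Lemma 2.1. Let $X$ be compact.

If $s=d(U,X)>0$, replace $X$ by the cone of a right $\operatorname{add}U[-s]$-approximation. This lowers $d(U,X)$, so after finitely many steps $d(U,X)\le0$.

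If now $s=d(X,U)>0$, replace $X$ by the fibre of a left $\operatorname{add}U[s]$-approximation. This lowers $d(X,U)$. It preserves $d(U,X)\le0$, because $s-1\ge0$.

Neither step changes $LX$. So $LX\cong LZ$ for some $Z\in\mathcal Z_U$. The image of an indecomposable summand of $Z$ is zero or has a local endomorphism ring. Hence every summand of $LZ$ is the image of a summand of $Z$, and the functor is dense. Admissibility follows from Lemma 2.1(b), applied to objects of $\mathcal Z_U$. ∎

Now let $P,Q$ be *arbitrary* compact objects. Write $\Delta(\mathcal D;P,Q)$ for the set of basic compact presilting objects $T$ with $d(P,T)\le0$ and $d(T,Q)\le0$. The basic $(m+1)$-term presilting complexes form $\Delta(D(A);A,A[m])$. Since $P$ and $Q$ need not be silting, this class of sets is closed under reduction.

**Proposition 2.3.** *Let $U\in\Delta(\mathcal D;P,Q)$. The map $U\oplus V\mapsto LV$ is a bijection from the members of $\Delta(\mathcal D;P,Q)$ having $U$ as a summand onto $\Delta(U^\perp;LP,LQ)$. It matches the indecomposable summands of $V$ with those of $LV$, and*
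$$(U\oplus V)^\perp=U^\perp\cap(LV)^\perp.$$

*Proof.* By Lemma 2.2, $L$ is a bijection from the basic objects $V\in\mathcal Z_U$ with no nonzero summand in $\operatorname{add}U$ to the basic objects of $(U^\perp)^c$. It matches indecomposable summands.

For such $V$, the object $U\oplus V$ lies in $\Delta(\mathcal D;P,Q)$ exactly when
$$d(V,V)\le0,\qquad d(P,V)\le0,\qquad d(V,Q)\le0.$$
Each of the pairs $(V,V)$, $(P,V)$ and $(V,Q)$ satisfies the hypotheses of Lemma 2.1. So each inequality is equivalent to the same inequality after applying $L$. The last formula follows by adjunction. ∎

**Theorem 2.4.** *Let $\mathcal D$ be admissible and let $P,Q$ be compact. The rule*
$$E_j=L_{T_{j+1}\oplus\dots\oplus T_k}(T_j)$$
*is a bijection from the ordered presilting objects with sum in $\Delta(\mathcal D;P,Q)$ to the semi-exceptional sequences satisfying*
$$d(P,E_j)\le0,\qquad d(E_j,L_jQ)\le0\qquad(1\le j\le k).$$
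*Moreover $\mathcal W_j=(T_{j+1}\oplus\dots\oplus T_k)^\perp$ for $0\le j\le k$.*

*Proof.* We use induction on $k$, the case $k=0$ being empty. Suppose $(T_2,\dots,T_k)$ corresponds to $(E_2,\dots,E_k)$, and put $U=T_2\oplus\dots\oplus T_k$. Then $\mathcal W_1=U^\perp$, so $L_1$ exists and equals $L_U$.

Since $d(P,E_1)=d(L_1P,E_1)$, the possible first terms $E_1$ are the indecomposable members of $\Delta(U^\perp;L_1P,L_1Q)$. By Proposition 2.3 they correspond bijectively, through $L_1$, to the possible first terms $T_1$. The same proposition gives the formula for $\mathcal W_0$. ∎

Taking $P=Q=0$ shows that every semi-exceptional sequence arises in this way. Taking $(P,Q)=(A,A[m])$ gives the bijection of Theorem A. It commutes with deletion because $E_j$ depends only on $T_j,\dots,T_k$. A perfect presilting complex $T$ is silting exactly when $T^\perp=0$, which gives the statement about complete sequences.

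## 3. The terms of the sequences, and counting

### Proof of Theorem A(1)

Put $U=T_{j+1}\oplus\dots\oplus T_k$ and $X_0=T_j$. Let $X_{i+1}$ be the cone of a right $\operatorname{add}U[i]$-approximation of $X_i$. Then $X_i$ is perfect, $L_UX_i=E_j$ and $d(U[i],X_i)\le0$. Lemma 2.1(a), applied to $U[i]$, gives $H^s(X_i)\cong H^s(E_j)$ for $s>-i$. So the cohomology of $E_j$ is finite-dimensional in each degree, and $\sigma^{\ge-m}E_j$ is computed by $m+1$ cones.

Suppose a second sequence has the same truncations. By downward induction on $j$ we may assume it has the same $U$. Let $\pi:T_j\to M$ and $\pi':T_j'\to M$ be the maps to the common truncation. For $Z\in\{T_j,T_j'\}$, consider
$$\operatorname{Hom}(Z,T_j)\to\operatorname{Hom}(Z,E_j)\to\operatorname{Hom}(Z,M).$$
The first map is onto by Lemma 2.1(b). The second is bijective because $Z$ is $(m+1)$-term. Thus $\pi\neq0$ and $\pi'=\pi f$ for some $f$. By symmetry $\pi=\pi'g$ for some $g$. Then $fg$ is not nilpotent, so it is invertible and $T_j\cong T_j'$. ∎

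### Widths

Shifting one term of a semi-exceptional sequence changes none of the categories $\mathcal W_i$. Replacing $E_j$ by $E_j[t]$ adds $t$ to $\ell_j$ and to $p_j$.

**Lemma 3.1.** *Each $w_j$ is a nonnegative integer.*

*Proof.* Since $\mathcal W_j$ is admissible and $E_j\neq0$, the level $\ell_j$ is finite and $p_j<\infty$. Shift so that $\ell_j=0$. Then $E_j\in\operatorname{Susp}A$, and so $E_j=L_jE_j\in\operatorname{Susp}(L_jA)$. Compactness of $E_j$ in $\mathcal W_j$ gives $0=d(E_j,E_j)\le d(E_j,L_jA)=w_j$. ∎

**Lemma 3.2.** *Let a semi-exceptional sequence with all levels zero correspond to $(T_1,\dots,T_k)$. If each $T_j$ is a shift of an $(r+1)$-term complex, then all $w_j\le r$.*

*Proof.* Theorem 2.4 with $(P,Q)=(A,0)$ shows that no $T_j$ has cohomology in positive degrees. By Lemma 2.1(a), the map $H^0(T_j)\to H^0(E_j)\ne0$ is onto. So the top cohomology of $T_j$ is in degree $0$, and $T_j$ itself is $(r+1)$-term. Now apply Theorem 2.4 with $(P,Q)=(A,A[r])$. ∎

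### Comparison with $\tau$-exceptional sequences

We recall the definitions from [BM1]. Let $W$ be equivalent to the module category of a finite-dimensional algebra. A sequence $(M_1,\dots,M_k)$ is *$\tau$-exceptional* in $W$ if $M_k$ is indecomposable and $\tau$-rigid in $W$, and $(M_1,\dots,M_{k-1})$ is $\tau$-exceptional in
$$J_W(M_k)=\{X\in W:\operatorname{Hom}(M_k,X)=0=\operatorname{Hom}(X,\tau_WM_k)\}.$$
A term is *relatively projective* if it is projective in the category in which it is chosen. In a *signed* sequence, relatively projective terms may be shifted by $[1]$.

**Proposition 3.3.** *Applying $H^0$ to each term is a bijection from the semi-exceptional sequences with all $\ell_j=0$ and $w_j\le1$ to the $\tau$-exceptional sequences in $\operatorname{mod}A$. A term has width $0$ exactly when its image is relatively projective.*

*Proof* (compare [Bø1]). Suppose that $\mathcal W=U^\perp$ with $U$ perfect and presilting, and that $B=L_UA$ is presilting. This holds for $U=0$. Then $B$ is a silting object of $\mathcal W^c$, and $\operatorname{Hom}(B,X[s])=H^s(X)$ for $X\in\mathcal W$. By [HKM], the standard t-structure restricts to $\mathcal W$, and $\operatorname{Hom}(B,-)$ identifies $W=\mathcal W\cap\operatorname{mod}A$ with $\operatorname{mod}\operatorname{End}(B)$.

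The indecomposable presilting objects $E\in\mathcal W^c$ of level $0$ and width at most $1$ are those in $\operatorname{add}B*\operatorname{add}B[1]$ but not in $\operatorname{add}B[1]$. By [IJY], the map $E\mapsto M=H^0(E)$ is a bijection from these objects to the indecomposable $\tau$-rigid objects of $W$. The object $E$ is the cone of the map $B_1\to B_0$ in $\operatorname{add}B$ that lifts a minimal projective presentation of $M$. In particular, $E$ has width $0$ if and only if $E\in\operatorname{add}B$, that is, if and only if $M$ is projective in $W$.

An object $X\in W$ lies in $E^\perp$ exactly when $\operatorname{Hom}(B_0,X)\to\operatorname{Hom}(B_1,X)$ is bijective. By [AIR, Proposition 2.4], this gives $W\cap E^\perp=J_W(M)$.

Finally, apply Lemma 2.1(b) in $\mathcal W$ with $(U,P,X)=(E,B,B[1])$. It shows that $L_EB$ is presilting. So our assumption passes from $\mathcal W$ to $\mathcal W\cap E^\perp$, and the result follows by induction on $k$. ∎

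**Proof of Theorem A(2) and (3).** In a $1$-exceptional sequence, each term has either width $1$ and level $0$, or width $0$ and level $0$ or $1$. So Proposition 3.3 gives (2).

Let $A$ be hereditary. Every indecomposable complex is a shifted module, and Lemma 3.2 gives $w_j\le1$. Also, $\tau$-exceptional sequences are the same as exceptional sequences. By Proposition 3.3, our $m$-exceptional sequences are therefore the sequences $(M_j[\ell_j])$ such that $(M_j)$ is exceptional, $0\le\ell_j\le m$, and $\ell_j=m$ only for relatively projective $M_j$. This is Igusa's definition.

His bijection is built from the inverses of maps $\sigma_{T[k]}$ [Ig2, §2]. Either $\sigma_{T[k]}(X[i])$ equals $X[i]$, or the two are related by a triangle whose third term is a shift of an object of $\operatorname{add}T$. In each case $L_T\sigma_{T[k]}(X[i])=X[i]$. So his bijection is ours. ∎

### Proof of Theorem B

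A term of width $w$ has exactly $\max(m+1-w,0)$ shifts with $\ell\ge0$ and $p\le m$. A basic silting complex has $n$ indecomposable summands. The formula now follows from Theorem A.

By Lemma 3.1, each factor $\max(1-w_j/(m+1),0)$ is nondecreasing in $m$ and tends to $1$. This gives the monotonicity and the limit. The number $|\mathcal E(A)|$ counts complete semi-exceptional sequences up to termwise shift, so it depends only on $D(A)$.

Every indecomposable summand of a silting complex occurs as a last term $E_n=T_n$. So if $\mathcal E(A)$ is finite, there are finitely many such summands up to shift. Conversely, if there are $N$ of them up to shift, then $s_m(A)\le N^n(m+1)^n$ and the limit is finite. In this case Lemma 3.2 gives $w_j\le r$, so the maxima in the formula can be dropped for $m\ge r-1$. ∎

### Terms of width at least two cannot be omitted

Let $g(A)$ be the number of sequences $(M_1[t_1],\dots,M_n[t_n])$ such that $(M_j)$ is $\tau$-exceptional, $0\le t_j\le2$, and $t_j=2$ only for relatively projective $M_j$. These are the literal analogues of Igusa's complete $2$-exceptional sequences.

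**Proposition 3.4.** *For the commutative square algebra, $g(A)=7212$, which is not divisible by $4!$. So these sequences are not in bijection with the orderings of any family of four-element sets.*

*Proof.* We have $g(W)=\sum_Mc_M\,g(J_W(M))$, summed over the indecomposable $\tau$-rigid $M$. Here $c_M=3$ if $M$ is projective and $c_M=2$ otherwise. The category $J_W(M)$ consists of the $X$ for which $\operatorname{Hom}(-,X)$ inverts the minimal projective presentation of $M$.

For the hereditary types $A_1^2$, $A_2$, $A_1^3$, $A_3$, the values of $g$ are $18$, $24$, $162$, $330$. These are $n!$ times the numbers of $2$-clusters.

Let $N$ be the algebra $1\to2\to3$ with zero composite. Its three projectives have $J$ of types $A_2$, $A_1^2$, $A_2$. Its other two indecomposables have $J$ of type $A_1^2$. So $g(N)=3\cdot66+2\cdot36=270$.

Let the square have source $1$ and sink $4$. It has eleven indecomposable modules, all $\tau$-rigid. Two projectives have $J$ of type $A_3$, and two have $J\simeq\operatorname{mod}N$. For the other seven modules, $J$ consists of the representations in which one specified map is bijective:

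* one of the four arrows, giving type $A_3$;
* one of $X_1\to X_4$, $\ X_1\to X_2\oplus X_3$, $\ X_2\oplus X_3\to X_4$, giving type $A_1^3$.

Hence $g(A)=3(2\cdot330+2\cdot270)+2(4\cdot330+3\cdot162)=7212$. ∎

## 4. The $m$-cluster morphism category

The objects of $\mathfrak M_m(A)$ are the categories $\mathcal W=U^\perp$ with $U$ an $(m+1)$-term presilting complex. Put
$$\Delta_m(\mathcal W)=\Delta(\mathcal W;L_UA,L_UA[m]).$$
This set depends only on $\mathcal W$, because $L_U$ does.

A morphism $\mathcal W\to\mathcal W'$ is an element $V\in\Delta_m(\mathcal W)$ with $\mathcal W'=\mathcal W\cap V^\perp$. Its composite with $V'\in\Delta_m(\mathcal W')$ is the unique $V\oplus X\in\Delta_m(\mathcal W)$ with $L_VX=V'$, given by Proposition 2.3.

Composition is associative because left adjoints compose. Indeed, both bracketings of $V''\circ V'\circ V$ equal the unique $V\oplus X\oplus Y$ with $L_VX=V'$ and $L_{V\oplus X}Y=V''$. The $m$-exceptional sequences are exactly the chains of morphisms starting at $D(A)$ in which each morphism is an indecomposable object.

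For $m=1$, the morphisms are the two-term presilting objects of the silting reductions, composed by the Iyama–Yang bijection. This is Børve's model of the $\tau$-cluster morphism category [Bø1]. He labels the object $\mathcal W$ by $\mathcal W\cap D^b(\operatorname{mod}A)$, which determines $\mathcal W$ by the argument at the end of §5.5.

## 5. Asphericity

Assume from now on that $s_m(A)<\infty$. We write $|\mathfrak C|$ for the classifying space of a category $\mathfrak C$.

Following Igusa [Ig1], we view classifying spaces as cube complexes. The vertex links of $|\mathfrak M_m(A)|$ need not be flag. We therefore enlarge the category by allowing collections of bricks that cannot be completed to simple-minded collections. The larger complex has flag links, and we show that it retracts onto the original one.

### 5.1. Semibricks

Put $\mathcal C=D^b(\operatorname{mod}A)$. Let $\mathcal H$ and $\mathcal H^\circ$ consist of the complexes with cohomology in degrees $[-m,0]$ and $[1-m,0]$, respectively. A subcategory of $\mathcal C$ is *suspended* if it is closed under extensions and $[1]$. We write $\operatorname{Filt}$ for extension closure.

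A *semibrick* is a finite set $\mathcal S\subset\mathcal H$ of objects with division endomorphism rings such that, for $S,S'\in\mathcal S$,
$$\operatorname{Hom}(S,S'[s])=0\ \text{ if } s<0,\qquad\operatorname{Hom}(S,S')=0\ \text{ if }S\ne S'.$$
We call $\mathcal S$ a *basis* of the thick subcategory $\langle\mathcal S\rangle$ that it generates. We use the following known facts [KY, IJ, GZ].

**(K1)** $\operatorname{Filt}\mathcal S$ is the heart of a bounded t-structure on $\langle\mathcal S\rangle$. It is a length category whose simple objects are the members of $\mathcal S$. The aisle $\mathcal U_{\mathcal S}$ is the suspended closure of $\mathcal S$. We write $H^i_{\mathcal S}$ for the cohomology functors.

**(K2)** There is a bijection $T\mapsto\mathcal S_T$ from basic $(m+1)$-term silting complexes to bases of $\mathcal C$, with $\mathcal U_{\mathcal S_T}=\{X\in\mathcal C:d(T,X)\le0\}$. The functor $\operatorname{Hom}(T,-)$ identifies the heart with $\operatorname{mod}\operatorname{End}(T)$, and identifies $H^i_{\mathcal S_T}(X)$ with $\operatorname{Hom}(T,X[i])$.

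We order the bases of a subcategory by inclusion of aisles. They all have the same cardinality, the *rank* of its Grothendieck group. For $\mathcal R\subseteq\mathcal S$, the category $\langle\mathcal R\rangle$ consists of the objects of $\langle\mathcal S\rangle$ with all $H^i_{\mathcal S}$ in $\operatorname{Filt}\mathcal R$. In particular $\mathcal S\cap\langle\mathcal R\rangle=\mathcal R$.

**Mutation** (as in [KY]). Call $S\in\mathcal S$ *raisable* if $S[-1]\in\mathcal H$, or equivalently $S[-1]\in\mathcal H^\circ$. Suppose that $S$ is raisable and that

$(*)$ $\operatorname{Filt}S$ is equivalent to the module category of a finite-dimensional algebra.

For $X\in\mathcal S\setminus\{S\}$, the functor $\operatorname{Hom}(-,X[1])$ on $\operatorname{Filt}S$ is left exact with finite-dimensional values. So it is represented by a map $N_X\to X[1]$. Form the triangle
$$X\to X'\to N_X\to X[1].$$
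*Raising* $\mathcal S$ at $S$ replaces $S$ by $S[-1]$ and each $X$ by $X'$.

**Lemma 5.1.** *The result is a basis of $\langle\mathcal S\rangle$. Its aisle is the suspended closure of $\mathcal U_{\mathcal S}$ and $S[-1]$.*

*Proof.* Each $X'$ lies in $\mathcal H\cap\operatorname{Filt}\mathcal S$. We claim that $\operatorname{Hom}(N,X'[s])=0$ for $N\in\operatorname{Filt}S$ and $s\le1$.

By the long exact sequence, it suffices to show that $\operatorname{Hom}(N,N_X[1])\to\operatorname{Hom}(N,X[2])$ is injective. If an extension $N_X\to N'\to N$ is in the kernel, then $N_X\to X[1]$ extends to $N'$. Representability then gives a retraction $N'\to N_X$, so the extension splits. This proves the claim.

It follows that $\operatorname{Hom}(X',Y')\cong\operatorname{Hom}(X,Y')\cong\operatorname{Hom}(X,Y)$ for $X,Y\in\mathcal S\setminus\{S\}$, compatibly with composition. The remaining vanishing conditions hold because $S$ and the $X'$ lie in one heart. The triangles give the statements about generation and the aisle. ∎

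*Lowering* at a member $S$ that lies in $\mathcal H^\circ$ and satisfies $(*)$ is defined dually. It is inverse to raising, because $X'\to N_X$ corepresents $\operatorname{Hom}(X',-)$ on $\operatorname{Filt}S$. We call both operations *mutations*. Since $X'$ depends only on $X$ and $S$, mutation at $S$ is compatible with passing to subsets that contain $S$.

The next lemma is related to completion results in [As, HW, GZ].

**Lemma 5.2.** *(a) Let $\mathcal V$ be suspended, with $\mathcal U_{\mathcal S}\subseteq\mathcal V\subseteq\langle\mathcal S\rangle\cap\mathcal C^{\le0}$. Then finitely many raisings lead from $\mathcal S$ to a basis with aisle $\mathcal V$.*

*(b) Every semibrick contained in $\mathcal H^\circ$ is a subset of a basis of $\mathcal C$.*

*Proof.* **Step 1.** Suppose $\mathcal V\ne\mathcal U_{\mathcal S}$. After shifting, we find $X\in\mathcal V$ whose top $\mathcal S$-cohomology is in degree $1$. Choose a simple quotient $S$ of $H^1_{\mathcal S}(X)$. The cone of the resulting map $X\to S[-1]$ lies in $\mathcal U_{\mathcal S}$. So $S[-1]\in\mathcal V$, and $S$ is raisable. If $(*)$ holds, raising at $S$ strictly enlarges the aisle inside $\mathcal V$.

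**Step 2.** Suppose $\langle\mathcal S\rangle=\mathcal C$. By (K2), condition $(*)$ holds and there are finitely many bases. So (a) holds in this case.

**Step 3.** Let $\mathcal R\subset\mathcal H^\circ$ be a semibrick. Let $\mathcal V$ be the extension closure of $\mathcal C^{\le-m}$ and the objects $R[s]$ with $R\in\mathcal R$ and $s\ge0$. Since $\mathcal C^{\le-m}$ is the aisle of a basis, Step 2 gives $\mathcal V=\mathcal U_{\mathcal S}$ for a basis $\mathcal S$ of $\mathcal C$.

Fix $R\in\mathcal R$. Among the generators of $\mathcal V$, only $R$ has a nonzero map to $R$. So $\operatorname{Hom}(\mathcal V[1],R)=0$, and $R$ lies in the heart.

We claim that every nonzero map $X\to R$ with $X\in\mathcal V$ is an epimorphism on $H^0_{\mathcal S}$. This holds for the generators. Suppose it holds for $X_1,X_2\in\mathcal V$, and let $X_1\to X\to X_2$ be a triangle. If the restriction to $X_1$ is nonzero, we are done. Otherwise the map factors through $X_2$, and $H^0_{\mathcal S}(X)\to H^0_{\mathcal S}(X_2)$ is onto. This proves the claim.

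Applying the claim to the subobjects of $R$ shows that $R$ is simple. So $\mathcal R\subseteq\mathcal S$, which proves (b).

**Step 4.** By (b), only finitely many objects of $\mathcal H^\circ$ belong to semibricks, and they all satisfy $(*)$. So $(*)$ is automatic for every raising and lowering. Each raising adds one of these finitely many objects to the aisle. Hence Step 1 can be repeated and must terminate. This proves (a). ∎

**Corollary 5.3.** *The bases of $\mathcal B=\langle\mathcal S\rangle$ form a finite set with the following properties.*

1. *There is a greatest basis, reached from every basis by raisings. It is the only basis with no raisable member.*
2. *There is a least basis, reached from every basis by lowerings.*
3. *Every nonempty family of bases has a join, whose aisle is the suspended closure of their aisles.*

*Proof.* For (1), take $\mathcal V=\mathcal B\cap\mathcal C^{\le0}$ in Lemma 5.2(a). For (3), take the suspended closure. For (2), dualize Steps 1 and 4, using $\mathcal B\cap\mathcal C^{\ge-m}$. Step 4 bounds the number of lowerings needed to reach any basis from the greatest one, which gives finiteness. ∎

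### 5.2. The larger category

Define a category $\mathfrak X$ whose objects are all the subcategories $\langle\mathcal S\rangle$ with $\mathcal S$ a semibrick. Consider pairs $(\mathcal S,\mathcal R)$ of semibricks with $\mathcal R\subseteq\mathcal S$. Mutation at a member of $\mathcal R$ acts on such a pair. A morphism
$$f=[\mathcal S,\mathcal R]:\langle\mathcal S\rangle\to\langle\mathcal R\rangle$$
is an equivalence class of pairs under these mutations. Its *rank* is $|\mathcal S|-|\mathcal R|$.

Let $I(f)$ be the set of first entries of representatives of $f$, and put
$$\mathcal V_f=\{X\in\langle\mathcal S\rangle:H^i_{\mathcal S}(X)\in\operatorname{Filt}\mathcal R\text{ for all }i>0\}.\tag{5.1}$$
This is the suspended closure of $\mathcal S\cup\langle\mathcal R\rangle$. The mutation triangles show that it does not depend on the representative.

**Lemma 5.4.** *Let $f:\mathcal B\to\mathcal B'$ be a morphism.*

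*(a) If $\mathcal S\in I(f)$, $\ \mathcal S\le\mathcal S_1$ and $\mathcal U_{\mathcal S_1}\subseteq\mathcal V_f$, then $\mathcal S_1\in I(f)$.*

*(b) The morphism $f$ is determined by $\mathcal B$ and $\mathcal V_f$.*

*(c) Each basis of $\mathcal B'$ is the second entry of exactly one representative of $f$.*

*(d) The set $I(f)$ has a least and a greatest element. A representative $(\mathcal S,\mathcal R)$ gives the greatest one exactly when $\mathcal R$ has no raisable member.*

*Proof.* (a) Pass from $\mathcal S$ to $\mathcal S_1$ by raisings. Each is at a member $S$ with $S[-1]\in\mathcal V_f$. By (5.1), $S$ belongs to the current second entry. So every step gives another representative of $f$.

(b) Let $g$ start at $\mathcal B$ and satisfy $\mathcal V_g=\mathcal V_f$. Both morphisms have target $\bigcap_s\mathcal V_f[s]$. By (a), the join $\mathcal S$ of an element of $I(f)$ and an element of $I(g)$ lies in both sets. Hence $f=[\mathcal S,\mathcal S\cap\mathcal B']=g$.

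(c) Existence holds because the bases of $\mathcal B'$ are connected by mutations. Let $(\mathcal S_1,\mathcal R)$ and $(\mathcal S_2,\mathcal R)$ both represent $f$. Suppose some $X\in\mathcal U_{\mathcal S_2}$ has its top $\mathcal S_1$-cohomology in degree $i>0$. Since $X\in\mathcal V_f$, there is a nonzero map $X\to R[-i]$ with $R\in\mathcal R\subseteq\mathcal S_2$. This is impossible. By symmetry the two aisles agree, so $\mathcal S_1=\mathcal S_2$.

(d) Every representative can be raised to the unique one whose second entry is the greatest basis of $\mathcal B'$. It can also be lowered to the unique one whose second entry is the least basis. The last assertion follows from Corollary 5.3(1). ∎

Define composition by $[\mathcal R,\mathcal Q]\circ[\mathcal S,\mathcal R]=[\mathcal S,\mathcal Q]$. This is well defined by (c), since a mutation at a member of $\mathcal Q$ acts on the whole chain. It is associative, and $[\mathcal S,\mathcal S]$ is the identity.

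### 5.3. The space $|\mathfrak X|$ is locally CAT(0)

Fix a semibrick $\mathcal R$. By Lemma 5.4(c), chains of composable morphisms ending at $\langle\mathcal R\rangle$ correspond bijectively to chains of semibricks $\mathcal S_0\supseteq\dots\supseteq\mathcal S_r=\mathcal R$. So the factorizations of $[\mathcal S,\mathcal R]$ form the Boolean lattice of sets between $\mathcal R$ and $\mathcal S$.

Thus $|\mathfrak X|$ is a cube complex with one $k$-cube for each morphism of rank $k$. It is connected, since every object maps to $0$.

A corner of a cube at the vertex $\mathcal B$ is a pair consisting of a morphism into $\mathcal B$ and a morphism out of $\mathcal B$. So the link of $\mathcal B$ is a join $\operatorname{In}(\mathcal B)*\operatorname{Out}(\mathcal B)$. The simplices of these two complexes are the non-identity morphisms into and out of $\mathcal B$. Their faces are given by last factors and first factors, respectively.

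**Lemma 5.5.** *Both $\operatorname{In}(\mathcal B)$ and $\operatorname{Out}(\mathcal B)$ are flag simplicial complexes.*

*Proof.* Fix a basis $\mathcal R$ of $\mathcal B$. The simplices of $\operatorname{In}(\mathcal B)$ are the sets $\mathcal S\setminus\mathcal R$ for semibricks $\mathcal S\supsetneq\mathcal R$. Being a semibrick is a pairwise condition, so this complex is flag.

Now let $f=[\mathcal S,\mathcal Q]$ be a simplex of $\operatorname{Out}(\mathcal B)$. Its vertices are the morphisms $f_S=[\mathcal S,\mathcal S\setminus\{S\}]$ for $S\in\mathcal S\setminus\mathcal Q$. They are distinct because their targets are distinct. By (5.1) we have $\mathcal V_f=\bigcap_S\mathcal V_{f_S}$. So $f$ is determined by its vertices, by Lemma 5.4(b). Hence $\operatorname{Out}(\mathcal B)$ is a simplicial complex.

Let $f_1,\dots,f_k$ be pairwise adjacent vertices, and let $\mathcal S_i$ be the least element of $I(f_i)$. For all $i,j$, adjacency gives some $\mathcal S_{ij}\in I(f_i)\cap I(f_j)$. Therefore
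$$\mathcal U_{\mathcal S_i}\subseteq\mathcal U_{\mathcal S_{ij}}\subseteq\mathcal V_{f_j}.$$
The join $\mathcal S$ of the $\mathcal S_i$ thus satisfies $\mathcal U_{\mathcal S}\subseteq\mathcal V_{f_j}$ for every $j$. By Lemma 5.4(a), it lies in every $I(f_j)$. So all the $f_j$ are vertices of the simplex $[\mathcal S,\emptyset]$. ∎

Gromov's criterion says that a connected cube complex whose vertex links are flag simplicial complexes is locally CAT(0) and has contractible universal cover. In this form it allows two cubes to meet in several faces, and it needs no bound on the dimension [Le, Appendix B]. Hence $|\mathfrak X|$ is locally CAT(0) and aspherical.

### 5.4. The retraction

Let $\mathfrak Y\subseteq\mathfrak X$ be the full subcategory of objects that receive a morphism from $\mathcal C$. These are the objects generated by subsets of bases of $\mathcal C$. Every morphism that starts in $\mathfrak Y$ ends in $\mathfrak Y$.

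**Lemma 5.6.** *If $\mathcal B\notin\mathfrak Y$, then $\operatorname{Out}(\mathcal B)$ is contractible.*

*Proof.* Note that $\mathcal B\ne0$. The maximal simplices are the $[\mathcal S,\emptyset]$, one for each basis of $\mathcal B$. A simplex $f$ is a face of $[\mathcal S,\emptyset]$ exactly when $\mathcal S\in I(f)$. Add the maximal simplices one at a time, with larger bases before smaller ones.

By Lemma 5.4(d), the face $[\mathcal S,\mathcal R]$ belongs to an earlier maximal simplex exactly when $\mathcal R$ has a raisable member. So $[\mathcal S,\emptyset]$ is attached along the union of its codimension-one faces $[\mathcal S,\{S\}]$ with $S$ raisable.

Except for the first basis, at least one member of $\mathcal S$ is raisable. If all members were raisable, then $\mathcal S[-1]$ would be a semibrick in $\mathcal H^\circ$. Lemma 5.2(b) would then give $\mathcal B\in\mathfrak Y$.

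So each later simplex is attached along some, but not all, of its codimension-one faces. Such an attachment does not change the homotopy type. ∎

Let $\mathfrak X_r$ be the full subcategory on $\mathfrak Y$ together with the objects of rank at most $r$. Then $\mathfrak X_0=\mathfrak Y$. An object $\mathcal B\notin\mathfrak Y$ of rank $r$ receives no non-identity morphism in $\mathfrak X_r$. Hence $|\mathfrak X_r|$ is obtained from $|\mathfrak X_{r-1}|$ by attaching, for each such $\mathcal B$, the cone on the barycentric subdivision of $\operatorname{Out}(\mathcal B)$ along its base.

By Lemma 5.6, each of these cones deformation retracts onto its base. So every inclusion $|\mathfrak X_{r-1}|\subseteq|\mathfrak X_r|$ is a homotopy equivalence of CW complexes. Therefore $|\mathfrak Y|$ is a deformation retract of $|\mathfrak X|$.

### 5.5. The isomorphism $\mathfrak M_m(A)\cong\mathfrak Y$

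First, every basic $(m+1)$-term presilting complex $U$ is a summand of an $(m+1)$-term silting complex. Indeed, by Lemma 5.2(a), the suspended closure $\mathcal V$ of $U$ and $\mathcal C^{\le-m}$ equals $\mathcal U_{\mathcal S_T}$ for some $T$. Since $U\in\mathcal V$, we have $d(T,U)\le0$. Since $d(U,-)\le0$ on $\mathcal V$ and $T\in\mathcal V$, we have $d(U,T)\le0$. As $T^\perp=0$, Lemma 2.2 gives $U\in\operatorname{add}T$.

By (K2), the map $U\mapsto\mathcal S_T\cap U^\perp$ is a bijection from summands of $T$ to subsets of $\mathcal S_T$. For $Z\in\mathcal C$ we also have
$$\operatorname{Hom}(U,Z[i])=0\iff H^i_{\mathcal S_T}(Z)\in\operatorname{Filt}(\mathcal S_T\cap U^\perp).\tag{5.2}$$

Let $V:\mathcal W\to\mathcal W'$ be a morphism of $\mathfrak M_m(A)$. Choose a morphism $U:D(A)\to\mathcal W$ and a basic $(m+1)$-term silting complex $T$ having $V\circ U$ as a summand. Put
$$\Phi(\mathcal W)=\mathcal C\cap\mathcal W,\qquad\Phi(V)=[\mathcal S_T\cap\mathcal W,\ \mathcal S_T\cap\mathcal W'].$$
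By (5.2), $\Phi(V)$ is a morphism $\Phi(\mathcal W)\to\Phi(\mathcal W')$ with
$$\mathcal V_{\Phi(V)}=\{Z\in\mathcal C\cap\mathcal W:d(V,Z)\le0\}.$$
By Lemma 5.4(b), it does not depend on the choices. Using a single $T$ for two composable morphisms shows that $\Phi:\mathfrak M_m(A)\to\mathfrak Y$ is a functor. We check that it is bijective.

*Morphisms out of $D(A)$.* Surjectivity follows from (K2). Suppose $\Phi(U)=\Phi(U')$. The formula for $\mathcal V_{\Phi(U)}$ gives $d(U,U')\le0$ and $d(U',U)\le0$. So $U$ and $U'$ are summands of a single $T$. They determine the same subset of $\mathcal S_T$, so $U=U'$.

*Morphisms out of $\mathcal W=U^\perp$.* If $\Phi(V)=\Phi(V')$, then $V\circ U=V'\circ U$ by the previous case. Applying $L_U$ gives $V=V'$.

Given $g$ starting at $\Phi(\mathcal W)$, represent the composable pair $\Phi(U),g$ by a chain $\mathcal S_T\supseteq\mathcal R\supseteq\mathcal Q$. Let $U'$ and $U''$ be the summands of $T$ corresponding to $\mathcal R$ and $\mathcal Q$. Then $U'=U$ by the previous case, and $g=\Phi(L_UU'')$.

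*Objects.* Surjectivity is clear. For injectivity, it suffices to show that a perfect complex $X$ with $L_UX\ne0$ has a nonzero map to some object of $\mathcal C\cap U^\perp$. For then $\mathcal C\cap U^\perp=\mathcal C\cap U'^\perp$ forces $L_UU'=0=L_{U'}U$, and so $U^\perp=U'^\perp$.

Let $U$ be a summand of $T$. Since $L_UT$ generates $U^\perp$, we may shift $X$ so that $d(L_UT,L_UX)=0$. By Lemma 2.2 we may then assume $X\in\mathcal Z_U$. Lemma 2.1(b) gives $d(T,X)\le0$. It also shows that $\operatorname{Hom}(L_UT,L_UX)$ is a nonzero quotient of the $\operatorname{End}(T)$-module $\operatorname{Hom}(T,X)$. This quotient is killed by the idempotent of $U$. By (K2), it is a nonzero quotient of $H^0_{\mathcal S_T}(X)$ lying in $\mathcal C\cap U^\perp$, as required.

### Proof of Theorem C

By §§5.3–5.5, $|\mathfrak M_m(A)|\cong|\mathfrak Y|$ is a deformation retract of the aspherical, locally CAT(0) cube complex $|\mathfrak X|$.

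If $s_{m+1}(A)<\infty$, then Lemma 5.2(b) for $m+1$ shows that $\mathcal H$ contains only finitely many semibricks. So $|\mathfrak X|$ is finite.

Finally, $A$ is $\tau$-tilting finite exactly when $s_1(A)<\infty$ [AIR]. In that case the fundamental group of the picture space is the picture group [HI1]. ∎

## References

[AIR] T. Adachi, O. Iyama, I. Reiten, *τ-tilting theory*, Compos. Math. 150 (2014).

[AJS] L. Alonso Tarrío, A. Jeremías López, M. J. Souto Salorio, *Construction of t-structures and equivalences of derived categories*, Trans. Amer. Math. Soc. 355 (2003).

[As] S. Asai, *Semibricks*, arXiv:1610.05860.

[BaH] E. Barnard, E. J. Hanson, *Pairwise compatibility for 2-simple minded collections II*, Ann. Comb. 26 (2022).

[Bø1] E. D. Børve, *Two-term silting and τ-cluster morphism categories*, arXiv:2110.03472.

[Bø2] E. D. Børve, *Picture groups and green sequences from the perspective of Ringel–Hall algebras*, arXiv:2608.29960.

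[BH] A. B. Buan, E. J. Hanson, *τ-perpendicular wide subcategories*, Nagoya Math. J. 252 (2023).

[BM1] A. B. Buan, B. R. Marsh, *τ-exceptional sequences*, J. Algebra 585 (2021).

[BM2] A. B. Buan, B. R. Marsh, *A category of wide subcategories*, Int. Math. Res. Not. (2021).

[CI] S. Chen, K. Igusa, *Bijection between positive clusters and projectively signed exceptional sequences*, arXiv:2312.05997.

[GZ] E. Gupta, Y. Zhou, *Semibricks and wide subcategories in extended module categories*, arXiv:2511.08157.

[HI1] E. J. Hanson, K. Igusa, *τ-cluster morphism categories and picture groups*, Comm. Algebra 49 (2021).

[HI2] E. J. Hanson, K. Igusa, *Pairwise compatibility for 2-simple minded collections*, J. Pure Appl. Algebra 225 (2021).

[HW] W. Hara, M. Wemyss, *Spherical and semibrick classifications*, arXiv:2509.02009.

[HKM] M. Hoshino, Y. Kato, J. Miyachi, *On t-structures and torsion theories induced by compact objects*, J. Pure Appl. Algebra 167 (2002).

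[Ig1] K. Igusa, *The category of noncrossing partitions*, arXiv:1411.0196.

[Ig2] K. Igusa, *Enumerating m-clusters using exceptional sequences*, arXiv preprint (2024).

[IT] K. Igusa, G. Todorov, *Signed exceptional sequences and the cluster morphism category*, arXiv:1706.02041.

[IJ] O. Iyama, H. Jin, *Positive Fuss–Catalan numbers and simple-minded systems in negative Calabi–Yau categories*, arXiv:2002.09952.

[IJY] O. Iyama, P. Jørgensen, D. Yang, *Intermediate co-t-structures, two-term silting objects, τ-tilting modules, and torsion classes*, Algebra Number Theory 8 (2014).

[IY] O. Iyama, D. Yang, *Silting reduction and Calabi–Yau reduction of triangulated categories*, Trans. Amer. Math. Soc. 370 (2018).

[KY] S. Koenig, D. Yang, *Silting objects, simple-minded collections, t-structures and co-t-structures for finite-dimensional algebras*, Doc. Math. 19 (2014).

[Le] I. J. Leary, *A metric Kan–Thurston theorem*, J. Topol. 6 (2013).

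[Ne] A. Neeman, *The connection between the K-theory localization theorem of Thomason, Trobaugh and Yao and the smashing subcategories of Bousfield and Ravenel*, Ann. Sci. Éc. Norm. Supér. 25 (1992).

[No] I. Nonis, *Presilting sequences for 0-Auslander extriangulated categories*, arXiv:2605.20957.

[ONSFR] M. Obaid, S. K. Nauman, W. S. Al Shammakh, W. M. Fakieh, C. M. Ringel, *The number of complete exceptional sequences for a Dynkin algebra*, Colloq. Math. 133 (2013).

[Tr] H. Treffinger, *Scattering diagrams for Artin algebras*, arXiv:2608.04233.

[Zh] Y. Zhou, *Tilting theory for extended module categories*, arXiv:2411.15473.
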